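\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\wW}{\widetilde W}
\DeclareMathOperator{\unil}{UNil}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}

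\begin{document}
\title{The unitary nilpotent groups of virtually cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Cappell's groups $\unil_n^{\langle-\infty\rangle}$ for every virtually cyclic group of dihedral type and every orientation character. Each is zero, an infinite sum of copies of $\Z/2$, or an infinite sum of copies of $\Z/2\oplus\Z/4$. We decide which, and give a normal form for the elements. In the oriented case $\unil_0$ always vanishes. The tools are hermitian forms over $2$--adic Tate algebras and characteristic elements.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper determines Cappell's unitary nilpotent groups for all virtually cyclic groups, with any orientation character and in every dimension. In particular it computes $\unil_n(\Z[F];\Z[F],\Z[F])$ for every finite group $F$. The case $F=1$ is the theorem of Connolly and Davis \cite{CD}. We first recall where the problem comes from and what was known. Our results are Theorems \ref{main}, \ref{type}, \ref{oriented} and \ref{product}.

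Suppose a hypersurface divides a closed manifold so that its fundamental group is an amalgam $\Gamma=\Gamma_1*_F\Gamma_2$. Can a given homotopy equivalence to this manifold be split along the hypersurface? Cappell \cite{Ca} found that, apart from $K$--theory, the obstruction lies in one of the $4$--periodic groups
\[
\unil_n(\Gamma,w)=\unil_n(\Z[F];\Z[\Gamma_1-F],\Z[\Gamma_2-F]).
\]
Here $w$ is the orientation character, and $\bar g=w(g)g^{-1}$. This group is the summand of $L_n(\Z\Gamma,w)$ which the Mayer--Vietoris sequence misses. The Farrell--Jones conjecture \cite{FJ} singles out the case in which $\Gamma$ is virtually cyclic, so that $F$ is finite and of index two in each $\Gamma_i$. We assume this from now on. As in that conjecture, all $L$-- and $\unil$--groups carry the decoration $\langle-\infty\rangle$.

For $F=1$, the work of Cappell, Farrell \cite{Fa}, Connolly--Ko\'zniewski \cite{CK} and Connolly--Ranicki \cite{CR} was completed by Connolly--Davis \cite{CD}, and in the oriented case also by Banagl--Ranicki \cite{BR}. Khan then studied $F\times D_\infty$ with $w=1$. When $F$ has a normal abelian Sylow $2$--subgroup $S$, he reduced the problem to $S$ \cite{Kh1}. He computed three of the four groups when $S$ has exponent two, and all four when $F=C_2$ \cite{Kh2}. These are the closest earlier results known to us. For the structure of the corresponding terms in $K$--theory see \cite{CPT}.

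Our starting point is a translation into polynomial rings. Let $\Lambda$ be a $\Z$--order with involution in a semisimple $\Q$--algebra. Let $\alpha$ be an automorphism of finite order with $\overline{\alpha(a)}=\alpha^{-1}(\bar a)$. Write $\Lambda[t]$ for the polynomial ring with $ta=\alpha(a)t$ and $\bar t=t$, and set $NL_n(\Lambda)=\ker(L_n(\Lambda[t])\to L_n(\Lambda))$.

\begin{thm}[Connolly--Ko\'zniewski]\label{CK}
$\unil_n(\Gamma,w)\cong NL_n(\Lambda)$, where $\Lambda=M_2(\Z[F]\times\Z[F])$, with the involution and automorphism described in Section \ref{defs}.
\end{thm}

Fix $k$, and put $\eta=(-1)^k$ and $\tau x=\eta\bar x$. The symbols $\Z_2,\Q_2$ denote the $2$--adic numbers. Let $\hat\Lambda=\Z_2\otimes\Lambda$, $A=\Q_2\otimes\Lambda$ and $\bar\Lambda=\hat\Lambda/\operatorname{rad}\hat\Lambda$. Choose a hereditary order $M\supset\hat\Lambda$ in $A$, stable under $\alpha$ and the involution, whose radical $J$ contains $\operatorname{rad}\hat\Lambda$ (Lemma \ref{order}). Let $\cA=A\langle t\rangle$ be the ring of series $\sum a_it^i$ with $a_i\to0$. Filter it by the $J^n\langle t\rangle$, $n\in\Z$, with order function $v$ and graded ring $G=(\gr A)[t]$. We call $n$ the \emph{degree}, and the exponent of $t$ the \emph{weight}. Put
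\[
H=\frac{\bar\Lambda[t]^\tau}{(1+\tau)\bar\Lambda[t]},\qquad
Y=\frac{G^\tau}{\Pi},\qquad \Pi=\gr\{x\in\cA:\tau x=-x\}.
\]
These are modules over $\bar\Lambda[t]$ and $G$ by the rule $g\cdot a=ga\bar g$. For groups they are described by the characters of $F$ (Proposition \ref{table}).

Let $Y\otimes Y$ be the tensor product in which $g\cdot a\otimes b=a\otimes\bar g\cdot b$, and write $a\wedge b=a\otimes b+b\otimes a$. Define $\Arf(Y)$ to be the part of $Y\otimes Y$ of degree zero and positive weight, modulo the elements
\[
a\wedge b,\qquad a\otimes c+a\otimes c\cdot a\quad(c\in G^\tau)
\]
with $a,b,c$ homogeneous and $a\otimes b$, $a\otimes c$ in that part. Define $\Arf(H)$ in the same way. The ring map $\bar\Lambda\to M/J$ induces
\[
\psi\colon\Arf(H)\to\Arf(Y).
\]

Let $Y^{\ge\ell}$, for $\ell\geq1$, be spanned by the leading terms of those $x$ with $v(x+\tau x)\ge v(x)+\ell$. Choose homogeneous submodules with $Y^{\ge\ell}=Y(\ell)\oplus Y^{\ge\ell+1}$. A homogeneous $a\in Y(\ell)$ has \emph{length} $\ell(a)=\ell$. For such an $a$, choose a corresponding $x$ of the same weight and put $a'=x+\tau x$. If $-\deg a-\deg b<\ell(a)+\ell(b)$, then
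\[
[a,b]=\begin{pmatrix}a'&1\\ \eta&b'\end{pmatrix}
\]
is a nonsingular $\eta$--hermitian form over $\cA$. If its weight $\wt a+\wt b$ is positive, it has a boundary $\partial[a,b]\in NL_{2k-1}(\Lambda)$. Consider the elements $a\wedge b$ of positive weight with
\[
\ell(a)\ge\ell(b),\qquad 0<-\deg a-\deg b<\ell(a)+\ell(b),
\]
and choose among them an $\F_2$--basis $\cB$ of their span.

\begin{thm}\label{main}
Let $(\Lambda,\alpha)$ be as above.
\begin{enumerate}
\item $NL_{2k}(\Lambda)\cong\ker\psi$.
\item $NL_{2k-1}(\Lambda)$ contains $\cok\psi$. Each of its elements is uniquely of the form
\[
x_0+\sum_{a\wedge b\in S}\partial[a,b],\qquad x_0\in\cok\psi,\quad S\subset\cB\text{ finite}.
\]
\end{enumerate}
\end{thm}

To solve the extension problem we need three more terms. A \emph{component} is a minimal ideal $\fc$ of $A$ stable under $\alpha$ and the involution. Suppose that $\eta$--hermitian forms over the ring of fractions of $\fc[t]$ are of orthogonal type. The centre of $\fc[t^{\pm1}]$ is then $K_1[z^{\pm1}]$, with $K_1$ a local field and $z$ of positive weight. We call $\fc$ \emph{critical} if in addition $\sqrt{-1}\notin K_1\Q_2^{\nr}$. We call it \emph{integral} if $z$ can be chosen so that one of its powers is a power of $t$ times a unit of the valuation ring of $K_1$. Let $\Delta_\fc$ be the kernel of the discriminant on the summand of $\Arf(Y)$ belonging to $\fc$; it is made explicit in Section \ref{four}.

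\begin{thm}\label{type}
Let $\Gamma$ be a virtually cyclic group of dihedral type, and let $w$ be arbitrary.
\begin{enumerate}
\item $\unil_{2k}(\Gamma,w)$ is $0$ if $\psi$ is injective, and is $(\Z/2)^\infty$ otherwise.
\item $\unil_{2k-1}(\Gamma,w)$ is $0$ if $\psi$ is surjective and $\cB$ is empty. It is $(\Z/2\oplus\Z/4)^\infty$ if some critical component $\fc$ is not integral or has $\Delta_\fc\not\subset\im\psi$. In all other cases it is $(\Z/2)^\infty$.
\end{enumerate}
Each of these conditions can be checked in finitely many weights.
\end{thm}

\begin{thm}\label{oriented}
If $w=1$, then $\unil_0(\Gamma)=0$ and $\unil_3(\Gamma)\cong(\Z/2\oplus\Z/4)^\infty$, for every such $\Gamma$.
\end{thm}

For $\unil_n(\Z[F]):=\unil_n(\Z[F];\Z[F],\Z[F])$ everything reduces to one matrix. Let $K_0$ be a large finite unramified extension of $\Q_2$. Let $\chi$ run over the irreducible characters of $F$ up to conjugacy over $K_0$, and let $K_\chi=K_0(\chi)$ have uniformizer $\pi$. Call $\chi$ \emph{orthogonal} if $|F|^{-1}\sum w(g)\chi(g^2)=\eta$. Call it \emph{unitary} if $w\bar\chi=\sigma\chi$ with $1\ne\sigma\in\operatorname{Gal}(K_\chi/K_0)$, and then let $s_\chi+1$ be the $\pi$--adic valuation of $\sigma\pi-\pi$.

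In both cases the representation over $K_\chi$ carries a nonsingular $\eta$--hermitian form for which $\bar g$ is the adjoint of $g$. Choose an $F$--lattice $\cL$ contained in its dual $\cL^\#$. For each self-dual simple $\bar\F_2[F]$--module $\varphi$, let $d_{\chi\varphi}$ and $d'_{\chi\varphi}$ be its multiplicities in $\cL/\pi\cL$ and in $\cL^\#/\cL$. Let $D$ be the matrix over $\F_2$ with columns indexed by the $\varphi$, with two rows $d_\chi,d'_\chi$ for each orthogonal $\chi$, and one row $(s_\chi+1)d_\chi+d'_\chi$ for each unitary $\chi$. Let $n_\eta$ be the number of complex irreducible characters with $|F|^{-1}\sum w(g)\chi(g^2)=\eta$. As in \cite{CD}, $\mathcal V_{\rm od}$ is the algebra generated by the operators $t\mapsto t^m$, $m$ odd.

\begin{thm}\label{product}
Let $F$ be any finite group, with any orientation character.
\begin{enumerate}
\item $\unil_{2k}(\Z[F])$ is a free $\mathcal V_{\rm od}/\langle2\rangle$--module of rank $\dim\ker D$.
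\item The normal form of $\unil_{2k-1}(\Z[F])$ has $4n_\eta+\sum s_\chi-\rank D$ generators in each odd weight, and $2n_\eta$ in each positive even weight. (We count $\cB$ together with a basis of $\cok\psi$.)
\item $\unil_{2k-1}(\Z[F])$ has an element of order $4$ if and only if there is an orthogonal $\chi$ with $\sqrt{-1}\notin K_\chi\Q_2^{\nr}$ for which the standard basis vector of the row $d'_\chi$ is not in the column space of $D$.
\end{enumerate}
\end{thm}

For $F=1$ and $\eta=1$ the counts in (2) are $3$ and $2$, in agreement with \cite{CD}. For $F=C_2$ and $w=1$ they are $7$ and $4$, in agreement with \cite{Kh2}.

\begin{cor}\label{examples}
Let $w=1$.
\begin{enumerate}
\item If $F$ is a $2$--group, then $\unil_2(\Z[F])=\unil_2(\Z)$. The group $\unil_1(\Z[F])$ is $0$ if all Frobenius--Schur indicators of $F$ are $1$, is $(\Z/2\oplus\Z/4)^\infty$ if one of them is $-1$, and is $(\Z/2)^\infty$ otherwise.
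\item $\unil_1(\Z[S_n])=0$, and the rank of $\unil_2(\Z[S_n])$ is the number of partitions of $n$ into odd parts.
\end{enumerate}
\end{cor}

We do not treat the decorations $h$ and $s$. Nor do we split the odd groups into cyclic Verschiebung modules, as \cite{CD} does for $F=1$.

Several of our tools have earlier models. The map $\psi$ imitates Wall's computation for finite groups \cite{W2}, and the presentation of $\Arf$ follows Bak \cite{Bak}. Characteristic elements and the forms $P_{a,b}$ are used as in \cite{CD}. The filtration by depth was introduced for valued fields by Arason and Verstraete \cite{Ve}, and its bottom term was identified there by Elomary--Tignol \cite{ET}.

\section{Definitions}\label{defs}

Modules are finitely generated left modules, and forms satisfy $h(gx,g'y)=g\,h(x,y)\bar g'$. A tilde denotes the \emph{reduced} group, the kernel of $t\mapsto0$. Fix $N$ with $\alpha^N=1$, so that $u=t^N$ is central.

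We first explain Theorem \ref{CK}. Put $R=\Z[F]$ and $B_i=\Z[\Gamma_i-F]$. Give $M_2(\Z\Gamma)$ the involution $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\left(\begin{smallmatrix}\bar d&\bar b\\\bar c&\bar a\end{smallmatrix}\right)$. Let $T$ be the subring generated by the diagonal $R\times R$ and by $B=\left(\begin{smallmatrix}0&B_1\\B_2&0\end{smallmatrix}\right)$. This is the tensor algebra of $B$ over $R\times R$. The theorem of \cite[Section 3]{CK}, stated there in terms of additive categories, is a natural isomorphism $\unil_n(R;B_1,B_2)\cong L_n(T)$. (One passes from even $n$ and the decoration $h$ to all $n$ and $\langle-\infty\rangle$ by Laurent extension, as in \cite{Kh1}.)

Choose $g_i\in\Gamma_i-F$, and put
\[
\beta=\begin{pmatrix}0&g_1\\g_2&0\end{pmatrix}\in T,\qquad t=\begin{pmatrix}0&\beta\\\bar\beta&0\end{pmatrix}\in M_2(T).
\]
Then $\bar t=t$ and $M_2(T)=\Lambda[t]$, where $\alpha$ is conjugation by $t$. It has finite order, because two elements of one coset of $F$ have a common power centralizing $F$. Finally $L_n(\Lambda)=0$, since the involution exchanges the two factors.

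We return to a general $\Lambda$. The rings $M$, $\cA$, $G$ are products over the components, and on a component $2M=J^e$ for some $e$. Since $J$ is invertible, $G$ is strongly graded over the hereditary Noetherian ring $(M/J)[t]$. Hence graded submodules of graded projective $G$--modules are projective, $\cA$ is hereditary Noetherian, and $M\langle t\rangle$ is regular Noetherian. All graded $\gr A$--modules are projective. We allow real degrees. On a component, the \emph{rank} of a graded $G$--module is the sum of the $\F_2[u]$--ranks of its parts of degree in $[0,e)$. As $\F_2(u)\otimes G$ is graded semisimple, $\rank I+\rank I^\perp=\rank P$ for a submodule $I$ of a nonsingular form on $P$. The same remarks apply to $\bar\Lambda[t]$, placed in degree zero.

Let $Y_i$ be the part of $Y$ of weight $i$. Since $Y_{i+2}=t\cdot Y_i$, the module $Y$ is induced from the $\gr A$--module $Y_0\oplus Y_1$. So $Y$ is projective, and it is a graded module once its degrees are halved. For the same reason the $Y^{\ge\ell}$ are direct summands. They vanish for $\ell>e$.

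Put $\widehat H=G^\tau/(1+\tau)G$. Let $C_\ell\subset\widehat H$ consist, in degree $n$, of the classes of the $x+\tau x$ with $v(x+\tau x)\ge n$ and $v(x)\ge n-\ell$. Then $C_0=0$, and $x\mapsto x+\tau x$ induces isomorphisms
\begin{equation}\label{dl}
d_\ell\colon Y^{\ge\ell}/Y^{\ge\ell+1}\cong C_\ell/C_{\ell-1}.
\end{equation}
Let $\iota$ be the switch on $Y\otimes Y$, and let $\wedge^2Y=\im(1+\iota)$. For any projective $Y$ there is an isomorphism
\begin{equation}\label{tate}
Y\otimes\widehat H\cong(Y\otimes Y)^\iota/{\wedge^2Y},\qquad a\otimes c\mapsto a\otimes c\cdot a.
\end{equation}
Indeed both sides are additive in $Y$, and the case $Y=G$ is clear. This map doubles degree and weight.

Let $K_0$ be a finite unramified extension of $\Q_2$, with residue field $\kappa_0$. Extending scalars to $K_0$ tensors $G$, $Y^{\geq\ell}$ and $Y\otimes Y$ with $\kappa_0$. We take $K_0$ so large that $\bar\Lambda$ splits and each simple factor of $A$ becomes $\End_K(V)$ with $K/K_0$ totally ramified. On such a factor we rescale $v$ so that a uniformizer $\pi$ of $K$ has $v(\pi)=1$. The chain of $M$--lattices filters $V$, and the simple graded modules over this factor of $\gr A$ are the shifts of $\gr V$. Two shifts are isomorphic exactly when they differ by an integer.

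A \emph{block} is a summand $\End_K(V)t^i$. Blocks moved by $\tau$ contribute nothing to $Y$. On a $\tau$--stable block, $\tau$ is semilinear for an automorphism $\sigma$ of $K$ with $\sigma^2=1$. If $\sigma=1$, the block is \emph{orthogonal} or \emph{symplectic} according as the trace of $\tau$ is positive or negative. Otherwise it is \emph{unitary}, and we put $s=v(\sigma\pi-\pi)-1$.

\begin{prop}\label{table}
Up to a shift, a $\tau$--stable block contributes $\gr V\otimes_{\gr K}Y_K$ to $Y$, where $\gr K$ acts on $Y_K$ through squares, and
\[
\begin{array}{l|l|l}
\text{block}&Y_K&\text{length}\\\hline
\text{orthogonal}&\gr K&v(2)\\
\text{symplectic}&0&\\
\text{unitary}&\text{the degrees $\equiv s \bmod 2$ in $\gr K$}&s
\end{array}
\]
\end{prop}

\begin{proof}
Under $(g,g')x=gx\bar g'$ the block is isomorphic to $V\otimes_{K,\sigma}V$, and $\tau$ is a scalar $\lambda$ times the switch. If $\sigma=1$ then $\lambda=\pm1$. Otherwise we may take $\lambda=1$, by Hilbert's Theorem 90. The invertible $M$--bimodules in the block form a single chain, so its filtration is a shift of the tensor product filtration. Take a basis $x_i$ of $V$ splitting its filtration. The summands $Kx_i\otimes x_j$ with $i\ne j$ are permuted freely and contribute nothing. This reduces us to $V=K$, where the first two rows are clear. In the third, the skew elements are $(\sigma\pi-\pi)K^\sigma$. An element of valuation $n\equiv s \bmod 2$ has trace of valuation exactly $n+s$ \cite[V, \S3]{Se}.
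\end{proof}

In the same way, $H_i$ is the sum of the simple $\bar\Lambda$--modules whose block of weight $i$ is $\tau$--stable.

For the ring $T$, the summands of even weight are exchanged in pairs. Those of odd weight are the $\Z[\rho]$, where $\rho$ runs over the cosets of $F$ which are reflections in $\Gamma/F$. Taking the trace of $\tau$ shows that the block of $(\chi,\rho)$ is orthogonal when $|F|^{-1}\sum_{g\in\rho}w(g)\chi(g^2)=\eta$. It is unitary when $x\mapsto w(x)\chi(gx^{-1}g^{-1})$, for $g\in\rho$, is a $K_0$--conjugate of $\chi$ other than $\chi$.

For a simple graded $\gr A$--module $X$, let $tX$ be its twist by $t$. Let $n_X$ be the period of $X$ under this twist; it divides $N$.

\begin{lemma}\label{lines}
Over $K_0$, the part of $Y\otimes Y$ of degree $0$ and weight $m>0$ is a direct sum of $\kappa_0$--lines. They are indexed by the pairs $(i,X)$ with $X$ occurring in both $Y_i$ and $Y_{i+m}$, modulo $(i,X)\sim(i+2,tX)$. Here $n_X$ divides $m$. The switch fixes the line pointwise if $m/n_X$ is even, and moves it otherwise. The same holds for $H$.
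\end{lemma}

\begin{proof}
The part of weight $m$ is $\bigoplus_{i=0,1}Y_i\otimes_{\gr A}Y_{m-i}$. By Proposition \ref{table}, $Y_i$ is multiplicity free, and its constituents satisfy $X\cong t^iX^*$. The degree zero part of $X\otimes X'$ is a line if $X'\cong X^*$, that is, if $t^iX'\cong X$, and is zero otherwise. Also $t^i\cdot Y_{m-i}=Y_{m+i}$. This gives the indexing, and shows that $t^mX\cong X$. The switch carries $(i,X)$ to $(m-i,X^*)\sim(i+m,X)$. Finally, an involution of a line in characteristic $2$ is trivial.
\end{proof}

\section{Reduction to the Tate algebra}

Let $W=L_{2k}(\cA)$. Since $\cA$ is regular and contains $1/2$, this is the Witt group of $\eta$--hermitian forms on projective $\cA$--modules.

\begin{prop}\label{sequence}
There is an exact sequence
\[
0\to NL_{2k}(\Lambda)\to NL_{2k}(\bar\Lambda)\xrightarrow{\ \Psi\ }\wW\xrightarrow{\ \partial\ }NL_{2k-1}(\Lambda)\to0,
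\]
where $\Psi$ lifts a form to $\hat\Lambda\langle t\rangle$ and inverts $2$.
\end{prop}

\begin{proof}
We use five known facts. For the passage to $\langle-\infty\rangle$ see \cite[Section 2]{Kh1}.
\begin{enumerate}
\item[(a)] Let $R\to R'$ be a map of rings with involution. Let $S$ be a multiplicative set of self-conjugate elements which are central non-zero-divisors in both rings, with $R/sR\cong R'/sR'$ for $s\in S$. Then $R$, $R'$, $S^{-1}R$, $S^{-1}R'$ have a Mayer--Vietoris sequence of $L$--groups \cite[Proposition 6.3.1]{R1}.
\item[(b)] $NL_*(R)=0$ if $1/2\in R$; see \cite[Section 2]{Kh1}. The twisted case follows from the untwisted one by the polynomial homotopy $at^i\mapsto at^ix^i$.
\item[(c)] For twisted extensions, $NL_n(R)\oplus L_n(R[t^{-1}])\to L_n(R[t^{\pm1}])$ is injective \cite[Section 5.1]{R1}.
\item[(d)] The odd projective $L$--groups of a semisimple ring vanish \cite{R2}.
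\item[(e)] $L^p_*(R)\cong L^p_*(R/I)$ if $R$ is $I$--adically complete and $\bar I=I$ \cite{W1}.
\end{enumerate}
By (a) with $S=\{2^i\}$, and (b), there is an exact sequence
\[
\cdots\to NL_n(\Lambda)\to\widetilde L_n(\hat\Lambda\langle t\rangle)\to\widetilde L_n(\cA)\to NL_{n-1}(\Lambda)\to\cdots.
\]
Choose $j$ with $2^jM\subset\hat\Lambda$. This gives a Milnor square for $\hat\Lambda\langle t\rangle$, whose other corners are the regular ring $M\langle t\rangle$ and two polynomial rings over finite rings. Hence $\widetilde K_i(\hat\Lambda\langle t\rangle)=0$ for $i<0$. By the Rothenberg sequences and (e), $\widetilde L_n(\hat\Lambda\langle t\rangle)\cong NL_n(\bar\Lambda)$. It remains to show that $L_n(\cA)$ and $NL_n(\bar\Lambda)$ vanish for odd $n$.

Let $S$ be the set of monic polynomials in $\Z_2[u]$. By Weierstrass division, (a) applies to $A[t]\to\cA$. By Weierstrass preparation, $S^{-1}\cA$ is semisimple. So $L_n(A[t])$ and $L_n(S^{-1}\cA)$ vanish by (b) and (d), and therefore $L_n(\cA)=0$.

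The ring $\bar\Lambda((t^{-1}))$ is semisimple too. Apply (a) to $\bar\Lambda[t^{-1}]\to\bar\Lambda[[t^{-1}]]$ and the powers of $u^{-1}$. It shows that $L_n(\bar\Lambda[t^{-1}])\to L_n(\bar\Lambda[t^{\pm1}])$ is onto. Then (c) gives $NL_n(\bar\Lambda)=0$.
\end{proof}

\section{Characteristic elements and the Arf groups}

Let $h$ be a nonsingular hermitian form on a graded projective $G$--module $P$, and regard $h^{-1}$ as an element of $P\otimes P$. For a homogeneous linear map $\mu\colon P\to Y$ define
\[
\theta(h,\mu)=(\mu\otimes\mu)(h^{-1})\in(Y\otimes Y)^\iota.
\]

\begin{lemma}\label{theta}
\begin{enumerate}
\item $\theta=0$ if and only if $(\ker\mu)^\perp\subset\ker\mu$.
\item Let $\kappa/\F_2(u)$ be finite and separable. If $\kappa\otimes\ker\mu$ contains an isotropic submodule of half the rank of $P$, then $\theta=0$.
\item Under \eqref{tate}, the class of $\theta$ is $(\mu\otimes\omega)(h^{-1})$, where $\omega(x)=[h(x,x)]\in\widehat H$.
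\end{enumerate}
\end{lemma}

\begin{proof}
Call the image of $h^{-1}\mu^*\colon Y^*\to P$ the module of \emph{characteristic elements}. Its orthogonal complement is $\ker\mu$. Since $\theta=\mu h^{-1}\mu^*$, we have $\theta=0$ exactly when the characteristic elements lie in $\ker\mu$. This gives (1). An isotropic submodule of half the rank is its own orthogonal complement in $\kappa\otimes P$, and $P/\ker\mu$ is torsion free. So (2) follows from (1). For (3), it suffices to treat $P$ free and $\mu$ the identity. If $h^{-1}=\sum e_i\otimes k_{ij}e_j$, then both sides are $\sum e_i\otimes[k_{ii}]$.
\end{proof}

A \emph{graded quadratic form} over $(G,\Pi)$ is such a $(P,h)$, of degree zero, with maps $\mu\colon P_\gamma\to(G/\Pi)_{2\gamma}$ satisfying
\[
\mu(x+y)=\mu(x)+\mu(y)+[h(x,y)],\quad\mu(gx)=g\mu(x)\bar g,\quad h(x,x)=(1+\tau)\mu(x).
\]
Let $W(G,\Pi)$ be their Witt group. For $a,b\in Y$ of opposite degrees, let $P_{a,b}$ be the form with a basis $e,f$, hyperbolic for $h$, and $\mu(e)=a$, $\mu(f)=b$.

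\begin{thm}\label{arf}
The rule $a\otimes b\mapsto P_{a,b}$ gives isomorphisms
\[
\Arf(Y)\cong\wW(G,\Pi),\qquad\Arf(H)\cong NL_{2k}(\bar\Lambda).
\]
A class is nonzero if and only if it has a representative whose part of highest weight is not fixed by $\iota$.
\end{thm}

\begin{proof}
The second isomorphism is the first for the ring $\bar\Lambda[t]$ with $\Pi=\im(1+\tau)$, and one proof covers both.

\emph{The map is defined.} Symmetry is clear. The sublagrangian generated by $f_1+f_2$ gives $P_{a_1,b}+P_{a_2,b}=P_{a_1+a_2,b}$. The elements $e_1+ge_2$ and $f_2+\bar gf_1$ span a Lagrangian of $P_{g\cdot a,b}\oplus P_{a,\bar g\cdot b}$. The element $f+ce$ spans a Lagrangian of $P_{a,\,c+c\cdot a}$.

\emph{It is onto.} The graded $K_0$ of $G$ is that of $\gr A$, so after adding a hyperbolic form the module is extended, say $P[t]$. By Higman linearization \cite[Lemma 3.6]{CK} we may assume $h=h_0+h_1$, with $h_i$ of weight $i$. Then $\nu=h_0^{-1}h_1$ is nilpotent and self-adjoint. If $\nu\ne0$, its last nonzero power has image $t^jI[t]$ for a summand $I$ of $P$. The module $I[t]$ is isotropic for $h_0$ and lies in the radical of $h_1$. Since $h$ is even, it splits into a hyperbolic hermitian form and a smaller form of the same kind. Thus $h$ is the sum of a hyperbolic and a constant form.

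After adding a constant quadratic form, $h$ has a hyperbolic basis, and the quadratic form is a sum of forms $P_{a,b}$. Decompose $a$ and $b$ by weight. The terms of weight zero are constant and the others are reduced.

\emph{It is injective.} Represent a nonzero class by $\xi$ with highest weight $m$ as small as possible. If $\iota\xi_m=\xi_m$, then by \eqref{tate} $\xi_m$ is a sum of terms $a\wedge b$ and $a\otimes c\cdot a$, and the relations lower the weight. So $(1+\iota)\xi_m\ne0$. We show that any $\xi=\sum a_i\otimes b_i$ with this property has nonzero image.

If not, then after adding copies of $P_{0,0}$ the form $\bigoplus P_{a_i,b_i}$ has a Lagrangian $L$. Take $a_i,b_i$ homogeneous, and set $\wt e_i=\frac12\wt a_i-\frac m4=-\wt f_i$. Then $h$ preserves weight. Define a linear map $\mu_0$ by $\mu_0(e_i)=a_i$, and $\mu_0(f_i)=b_i$ or $0$ according as $a_i\otimes b_i$ has weight $m$ or less. If $x$ has highest part $x_r$, of weight $r$, then the part of $\mu(x)$ of weight $2r+m/2$ is $\mu_0(x_r)$. So the highest parts of the elements of $L$ span an isotropic submodule of $\ker\mu_0$, which has the same rank as $L$. By Lemma \ref{theta}(2), $\theta(h,\mu_0)=0$. But $\theta(h,\mu_0)=(1+\iota)\xi_m$.
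\end{proof}

\begin{cor}\label{periodic}
The map $\psi$ is a direct sum, over odd $m>0$, of maps $\psi_m$ of finite groups. Up to isomorphism $\psi_m$ depends only on $m$ modulo $2N$. The number of elements of $\cB$ of weight $m>0$ is finite, and depends only on $m$ modulo $2N$.
\end{cor}

\begin{proof}
The relations in $\Arf$ preserve the odd part of the weight, which gives the decomposition. By Theorem \ref{arf}, the graded group of $\Arf(Y)$ for the weight filtration is the part of $\wedge^2Y$ of degree zero and positive weight. By Lemma \ref{lines} this lies in weights which are odd multiples of divisors of $N$. The same holds for $H$, and finiteness follows. Periodicity comes from multiplying the second factor by powers of $u^2$, which commutes with $\iota$.
\end{proof}

\section{Depth and the proof of Theorem \ref{main}}

Let $(V,h)$ be a nonsingular $\eta$--hermitian form over $\cA$. Let $\mu(x)$ be the class of $h(x,x)/2$ in $Q=\cA/\ker(1+\tau)$. Then $\mu(x+y)=\mu(x)+\mu(y)+[h(x,y)]$. With the quotient filtration, $\gr Q=G/\Pi$.

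A \emph{norm} on $V$ is the order function $v$ of a complete $\R$--filtration, compatible with that of $\cA$, with finitely many jumps modulo $\Z$, such that $\gr V$ is finitely generated projective. It is \emph{self-dual} if $v(h(x,y))\ge v(x)+v(y)$ and the induced form $\bar h$ on $\gr V$ is nonsingular. It has \emph{depth} $\le\eps$ if also
\[
v(\mu(x))\ge2v(x)-\eps\qquad\text{for all }x\in V.
\]
For $\eps\in\frac12\Z$, $\eps\ge0$, let $W_\eps\subset W$ consist of the classes of forms with a self-dual norm of depth $\le\eps$. By Lemma \ref{norms}(1), $W_\eps=W$ for large $\eps$. Setting $t=0$ preserves these subgroups and commutes with the constructions below.

For a norm of depth $\le\eps$, the map $\mu$ induces $\bar\mu\colon\gr_\gamma V\to(G/\Pi)_{2\gamma-\eps}$. If $\eps=0$, we obtain a graded quadratic form. If $\eps>0$, then $\bar\mu$ is additive and $(1+\tau)\bar\mu=0$, so $\bar\mu$ is a linear map to $Y$.

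Let $E_0$ be the completion of $\Q_2(u)$ for the Gauss valuation. It contains $\Q_2\langle u\rangle$, and its residue field is $\F_2(u)$. Let $E'$ be a finite unramified extension of $E_0$, with residue field $\kappa$. The norm filters $E'\otimes V$ by lattices, with graded module $\kappa\otimes\gr V$. Hence:
\begin{equation}\label{lagr}
\parbox{0.82\textwidth}{If $E'\otimes V$ has a Lagrangian $L$, then $\gr L$ is an isotropic submodule of $\kappa\otimes\gr V$ of half the rank, on which $\bar\mu$ vanishes.}
\end{equation}

\begin{prop}\label{tame}
Passage to the graded form is an isomorphism $W_0\cong W(G,\Pi)$. It identifies $\wW_0$ with $\Arf(Y)$, and $\Psi$ with $\psi$.
\end{prop}

\begin{proof}
If $V$ is hyperbolic over $E_0$, then $\gr L\cap\gr V$ is a Lagrangian, by \eqref{lagr}. So the map is well defined. It is onto, because a graded quadratic form comes from a sesquilinear form, which can be lifted.

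Suppose the graded form is stably hyperbolic. Stabilize, and lift a hyperbolic basis to $e_i,f_i$. Then $h=\phi+\eta\phi^*$ for a filtered sesquilinear form $\phi$ whose graded form is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Replacing $e_j$ by $e_j-\sum_i\overline{\phi(e_i,e_j)}f_i$ raises the order of $\phi$ on the span of the $e_j$. The process converges to a Lagrangian. So the map is injective.

Finally, a quadratic form over $\hat\Lambda\langle t\rangle$ has depth $0$, and its graded form is induced from its reduction by $\bar\Lambda\to M/J$.
\end{proof}

\begin{prop}\label{wild}
For $\eps>0$, the rule $\theta_\eps[V]=\theta(\bar h,\bar\mu)$ defines a homomorphism $W_\eps\to Y\otimes Y$ with kernel $W_{\eps-1/2}$. It vanishes on every class which dies over an unramified extension of $E_0$.
\end{prop}

\begin{proof}
Let $\lambda_i$ be a basis of $\kappa$ over $\F_2(u)$. The $\lambda_i^2$ are also a basis, and $\bar\mu(\sum\lambda_ix_i)=\sum\lambda_i^2\bar\mu(x_i)$. So the kernel of $\bar\mu$ on $\kappa\otimes\gr V$ is $\kappa\otimes\ker\bar\mu$. Now \eqref{lagr} and Lemma \ref{theta}(2) give the last assertion. Since $\theta$ is additive, $\theta_\eps$ is well defined. It clearly vanishes on $W_{\eps-1/2}$.

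Suppose $\theta=0$. The image of $\bar\mu$ is projective, so $\ker\bar\mu$ is a summand. By Lemma \ref{theta}(1) it contains $I=(\ker\bar\mu)^\perp$. Write $\ker\bar\mu=I\oplus C$ and $\gr V=I\oplus C\oplus I'$, and lift this to $V=V_+\oplus V_0\oplus V_-$. Raise the norm on $V_+$ by a small $\beta>0$, and lower it on $V_-$ by $\beta$. As $\bar h(I,I\oplus C)=0$, the new norm is self-dual. On $V_+$ and $V_0$ its depth is less than $\eps$, because $\bar\mu$ vanishes there. On $V_-$ its depth is at most $\eps-2\beta$. So it has depth less than $\eps$, and Lemma \ref{norms}(2) shows that $[V]\in W_{\eps-1/2}$.
\end{proof}

For $a\wedge b\in\cB$, put
\[
\delta=-\deg a-\deg b,\qquad\eps(a,b)=\max(\delta/2,\ \delta-\ell(b)).
\]

\begin{prop}\label{image}
Let $\eps>0$. The forms $[a,b]$ with $a\wedge b\in\cB$ and $\eps(a,b)=\eps$ lie in $\wW_\eps$. Their images are a basis of $\theta_\eps(\wW_\eps)$.
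\end{prop}

\begin{proof}
Let $Y^==Y(\eps)$, which is zero if $\eps\notin\Z$, and let $Y^>=\bigoplus_{\ell>\eps}Y(\ell)$. Let $C=\bigcup_{\ell<\eps}C_\ell$. Take a reduced class with a norm of depth $\le\eps$.

If $v(x)=\gamma$, then $h(x,x)=y+\tau y$ with $v(y)\ge2\gamma-\eps$, while $v(h(x,x))\ge2\gamma$. So $\bar\mu$ takes values in $Y^=\oplus Y^>$, and $\omega\equiv d_\eps\bar\mu$ modulo $C$. (Read $d_\eps=0$ if $\eps\notin\Z$.) By Lemma \ref{theta}(3), the class $[\theta]$ of $\theta$ under \eqref{tate} satisfies
\begin{equation}\label{wu}
[\theta]=(1\otimes d_\eps)\theta\quad\text{in }(Y^=\oplus Y^>)\otimes\widehat H/C.
\end{equation}
Also $\theta$ has degree $-2\eps$ and no part of weight zero. Consider its component in $Y^=\otimes Y^=$. There the left side of \eqref{wu} halves weights, and the right side is injective and preserves them. So this component is zero.

Hence $\theta$ is detected by three invariants in succession:
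\begin{enumerate}
\item[(i)] its component in $Y^>\otimes Y^=$;
\item[(ii)] if that vanishes, the class $[\theta]$, which lies in $Y^>\otimes C$ by \eqref{wu};
\item[(iii)] if that vanishes too, $\theta$ itself, which lies in $\wedge^2Y^>$.
\end{enumerate}
By \eqref{dl}, $Y^>\otimes C$ has a filtration with quotients $Y^>\otimes Y(\ell)$, for $\ell<\eps$.

Now let $\eps(a,b)=\eps$. The inequality $\delta<\ell(a)+\ell(b)$ is equivalent to $\ell(a)>\eps$. Give the basis $e,f$ of $[a,b]$ the norms $v(e)=(\deg a+\eps)/2=-v(f)$. This norm is self-dual of depth $\le\eps$, and $\bar h=\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$. Here $c=0$ if $\ell(b)>\eps$, and $c$ represents $d_{\ell(b)}b$ otherwise. Also $\bar\mu(e)=a$, while $\bar\mu(f)$ is $b$ if $\ell(b)\ge\eps$ and $0$ otherwise. Therefore
\[
\theta_\eps[a,b]=\begin{cases}
a\wedge b+a\otimes c\cdot a&\text{if }\ell(b)=\eps,\text{ where }\delta=2\eps,\\
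a\otimes c\cdot a&\text{if }\ell(b)<\eps,\text{ where }\delta=\eps+\ell(b),\\
a\wedge b&\text{if }\ell(b)>\eps,\text{ where }\delta=2\eps.
\end{cases}
\]
As $a\wedge b$ runs over $\cB$, these give bases of the parts of positive weight and the relevant degree in (i), (ii) and (iii). Each $[a,b]$ is reduced, because $a'$ or $b'$ vanishes at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Propositions \ref{wild} and \ref{image} by descending induction on $\eps$. Each element of $\wW$ is uniquely the sum of an element of $\wW_0$ and of distinct forms $[a,b]$ with $a\wedge b\in\cB$. Now use Propositions \ref{sequence} and \ref{tame}.
\end{proof}

\begin{cor}\label{detect}
\begin{enumerate}
\item A class in $\wW$ lies in $W_0$ if and only if it dies over an unramified extension of $E_0$.
\item A class in $\wW$ which dies over $E=E_0\Q_2^{\nr}$ is zero.
\end{enumerate}
\end{cor}

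\begin{proof}
(1) One direction is Proposition \ref{wild}. For the other, consider $P_{a,b}$ over a separable closure of $\F_2(u)$. In the degree of $b$, choose a linear section $y\mapsto\tilde y$ of $G^\tau\to Y$. The additive polynomial map $y\mapsto y+\tilde y\cdot a$ has the identity as its differential, so it is onto. Thus $b=c+c\cdot a$ over some finite separable $\kappa$, and $P_{a,b}$ is hyperbolic there. The approximation in the proof of Proposition \ref{tame} lifts the Lagrangian.

(2) The class lies in $\Arf(Y)$ by (1). By \eqref{lagr} it dies in $\Arf(\kappa_0\otimes Y)$ for some $K_0$. By the last assertion of Theorem \ref{arf}, it is zero.
\end{proof}

\section{Elements of order four and the proof of Theorem \ref{type}}\label{four}

In this section the centres of the simple factors of $A$ are abelian over $\Q_2$, as they are for group rings. Since $-1$ is a sum of two squares in $\Q_2^{\nr}$, Corollary \ref{detect} gives $4\wW=0$. We find $2\wW$ one component at a time, so assume $A=\fc$.

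The residue field $\bar\F_2(u)$ of $E$ is $C_1$, so $E$ has cohomological dimension at most $2$ \cite{Ka}. Over such fields Bayer-Fluckiger and Parimala \cite[Section 4]{BP} classify hermitian forms over simple algebras. A form of even rank is hyperbolic:
\begin{itemize}
\item always, in the symplectic case;
\item when its discriminant is a norm, in the unitary case;
\item when its discriminant and Clifford invariant vanish, in the orthogonal case.
\end{itemize}
The Clifford invariant lies in the Brauer group of the centre modulo the class of the algebra. In the orthogonal case, for $x\in\wW$, the class $2x$ has trivial discriminant and Clifford invariant $(-1,\disc x)$, as one sees after generic splitting. By Corollary \ref{detect} this symbol determines $2x$. Thus $2\wW=0$ unless $\fc$ is critical, which we now assume.

The centre $Z$ of $E_0\otimes\cA$ is the completion of $K_1(z)$ for a Gauss valuation $v_1$. Normalize it by $v_1(K_1^\times)=\Z$. Then $\fc$ is integral exactly when $v_1(z)\in\Z$. Let $Z'$ be the maximal unramified extension of $Z$. For a uniformizer $\pi$ of $K_1$, the elements $1,\pi,z,\pi z$ are a basis of $\gr Z'$ over its squares. The group $\wW$ is generated by forms $[a,b]$ of positive weight, and $\disc[a,b]=\Nrd(1-\eta a'b')$. So each $\disc x$ is represented by some $1-f$ with $f\in zK_1[z]$ and $v_1(f)>0$.

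Over $K_0$, the component splits into $[\kappa_1:\F_2]$ components, where $\kappa_1$ is the residue field of $K_1$. Take one of them, and a simple factor $\End_K(V)$ of it. Let $n$ be the period of this factor under $\alpha$. The weights of its $\tau$--stable blocks form a coset of $n\Z$. Let $\sigma_0,\sigma_1$ belong to two consecutive ones. Then $K_1$ is the fixed field of $\sigma_0\sigma_1$, and the involution acts on it by $\sigma_0$. Since the type is orthogonal, $\sigma_0\in\langle\sigma_0\sigma_1\rangle$, and there are two cases.
\begin{enumerate}
\item[(I)] $K=K_1$, $\wt z=n$, and all these blocks are orthogonal.
\item[(II)] $[K:K_1]=2$, $\wt z=2n$, and the blocks are alternately orthogonal and unitary.
\end{enumerate}
On this factor $\alpha^n$ is conjugation by a semilinear automorphism $y$ of $V$, which shifts the filtration of $V$ by a constant. We may take $z=y^{-1}t^n$ in case (I) and $z=y^{-2}t^{2n}$ in case (II), so this constant is $-v_1(z)$. Hence if $\fc$ is integral, then $n_X=n$ for all $X$.

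\begin{lemma}\label{discs}
Let $f_0\in zK_1[z]$ with $0<v_1(f_0)\le1$. There is $x\in\wW$ with $\disc x=1-f$ and $v_1(f-f_0)>v_1(f_0)$.
\end{lemma}

\begin{proof}
The transfer from $K_0$ takes the norm of the discriminant, and this induces the surjective trace map on leading terms. So we may work over $K_0$. We may also assume $f_0=\lambda z^j$.

Choose $\tau$--invariant elements $a',b'$ of rank one in $\tau$--stable blocks, at least one of which is orthogonal, so that $a'b'\in\End_K(V)t^{nj}$ is not nilpotent. Multiply the one in an orthogonal block by $\xi\in K^\times$. For a constant $c\ne0$,
\[
\Nrd(1-\eta a'b')=\begin{cases}
1-\xi cz^j&\text{in case (I)},\\
1-N_{K/K_1}(\xi)cz^j&\text{in case (II), $j$ odd},\\
N_{K/K_1}(1-\xi cz^{j/2})&\text{in case (II), $j$ even}.
\end{cases}
\]
Since $K/K_1$ is totally ramified, we can choose $\xi$ to give the term in $z^j$ the required leading part. In the last case, the term in $z^{j/2}$ then has valuation at least $(v_1(f_0)+1)/2\ge v_1(f_0)$, and it is corrected by induction on $j$. The element $a'b'$ is topologically nilpotent, so $\left(\begin{smallmatrix}a'&1\\\eta&b'\end{smallmatrix}\right)$ is nonsingular.
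\end{proof}

\begin{lemma}\label{symbols}
For a suitable uniformizer $\pi$ of $K_1$:
\begin{enumerate}
\item $(-1,1-\pi g)=(1-4g,\pi)$ for all $g\in Z$ with $v_1(g)\ge0$.
\item If $0<v_1(f)<1$, and the leading term of $f\in K_1[z]$ involves only odd powers of $z$, then $(-1,1-f)$ is nonzero over $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K_1\Q_2^{\nr}(\sqrt{-1})=\Q_2^{\nr}(\zeta)$ for a root of unity $\zeta$ of $2$--power order. The automorphism negating $\sqrt{-1}$ sends $\zeta$ to $\pm\zeta^{-1}$. So the different of $K_1(\sqrt{-1})/K_1$ has exponent $2$. This extension is therefore generated by a root $\varpi$ of an Eisenstein polynomial $X^2-pX+\pi'$ with $v_1(p)=1$. Put $\pi=p^2/\pi'$. Then $-1\equiv1-4/\pi$ modulo squares.

(1) The identity $1-ab=(1-a)+a(1-b)$ gives
\[
(1-a,1-b)=(1-ab,\,-a(1-a)(1-b)).
\]
Take $a=4/\pi$ and $b=\pi g$. The extension $Z(\sqrt{1-4g})$ is unramified, so the principal units $-1$, $1-a$ and $1-b$ are norms from it.

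(2) The norm of $1+\xi_0+\xi_1\varpi$ is
\[
1+(\xi_0^2+\pi'\xi_1^2)+(2\xi_0+p\xi_1+p\xi_0\xi_1).
\]
Let $m=\min(v_1(\xi_0),v_1(\xi_1)+\frac12)$. The first bracket has valuation $2m$, and the second has valuation at least $\min(m,2m)+\frac12$. If the norm is $1-f$ with $v_1(f)<1$, then $m<\frac12$, and the first bracket gives the leading term of $f$. That term lies in the span of $1$ and $\pi$ over the squares, contrary to hypothesis.
\end{proof}

\begin{prop}\label{double}
Let $\fc$ be critical.
\begin{enumerate}
\item If $\fc$ is integral, then $2\wW=\Delta_\fc$.
\item If not, then $2\wW$ has infinite image in $\wW/\wW_0$.
\item The classes $x\in\wW$ with $2x=0$ have infinitely many discriminants in $Z'^\times/Z'^{\times2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $v_1(z)=0$. Then $\disc x=1-\pi g$ with $v_1(g)\ge0$. By Lemma \ref{symbols}(1), $2x$ depends only on the residue $\bar g\in z\kappa_1[z]$, is additive in it, and dies over an unramified extension. So $2x\in\Delta_\fc$, by Corollary \ref{detect}. By Lemma \ref{discs}, every $\bar g$ occurs.

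Pass to one component over $K_0$. By Proposition \ref{table}, Lemma \ref{lines} and Theorem \ref{arf}, $\Arf(Y)$ is a sum of $\kappa_0$--spaces of weights $nj$, $j$ odd. These have dimension $2$ in case (I) and $1$ in case (II). In case (I), let $a,b$ have rank one and let $ab$ have eigenvalue $\lambda z^j$. Then $a\otimes b$ has discriminant $1-4\lambda z^j$. So in case (I), $\Delta_\fc$ is the sum of the lines on which $a\otimes b\mapsto\tr(ab)$ vanishes. In case (II) we shall see that it is all of $\Arf(Y)$.

For odd $j$, let $y_j(\lambda)$ be the value of $2x$ when $\bar g=\lambda z^j$. Letting $K_0$ grow, we allow $\lambda\in\bar\F_2$. The symbols $(1-4\lambda z^j,\pi)$ are distinct, so $y_j$ is an additive map with kernel of order at most $2$. For a root of unity $\xi$ of odd order, the automorphism $t\mapsto\xi t$ carries $y_j(\lambda)$ to $y_j(\xi^{j\wt z}\lambda)$. It acts in weight $nj'$ by $\xi^{nj'}$. So if $y_j$ has a nonzero part of weight $nj'$, then $\xi^{j\wt z}\mapsto\xi^{nj'}$ defines an automorphism of the field $\bar\F_2$. This forces $j'=j$. Thus $y_j$ maps $\kappa_0$ bijectively onto a line of weight $nj$, which must be the whole of $\Delta_\fc$ in that weight.

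Return to $\Q_2$. In each weight $nj$, the group $\Delta_\fc$ has dimension at most $[\kappa_1:\F_2]$, and $y_j$ embeds $\kappa_1$ in it. So $2\wW=\Delta_\fc$.

(2) There are infinitely many odd $j$ with $jv_1(z)\notin\Z$. For each, Lemma \ref{discs} gives $x_j$ with $\disc x_j=1-f_j$, where $f_j$ has leading term $\lambda_jz^j$ and $0<v_1(f_j)<1$. By Lemma \ref{symbols}(2), the symbols $(-1,\disc x_j)$ are independent over $Z'$. Now apply Corollary \ref{detect}(1).

(3) Let $q$ be the square of a nonconstant monomial in $z$ of valuation zero. For odd $j$, choose $x_j$ so that $1-\disc x_j$ has leading term $\pi(q^{2j}+q^j)$. Then $2x_j=0$, by Lemma \ref{symbols}(1). If $1-f$ is a square and $0<v_1(f)<v_1(4)$, then the leading term of $f$ is a square. Since $\pi$ is not a square in $\gr Z'$, the $\disc x_j$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Theorem \ref{main} and Corollary \ref{periodic} give (1). They also show that $U=NL_{2k-1}(\Lambda)$ is countable, vanishes exactly as stated, and is otherwise infinite. Moreover $4U=0$.

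By Proposition \ref{double}(1) and (2), $2U\ne0$ exactly under the stated condition. In that case $2U$ is infinite, because $\Delta_\fc$ is periodic in the weight in the same way as $\psi$. The discriminant over $Z'$ vanishes on $\wW_0$, so it is defined on $U$, and it vanishes on $2U$. By Proposition \ref{double}(3), the group $\{x\in U:2x=0\}/2U$ is then infinite. Hence $U\cong(\Z/2\oplus\Z/4)^\infty$. The last assertion of the theorem follows from periodicity.
\end{proof}

\section{Proof of Theorems \ref{oriented} and \ref{product}}

\begin{proof}[Proof of Theorem \ref{oriented}]
Here $\eta=1$. The trivial character of $F$ gives a component whose $\wW$ is that of $D_\infty$. By Proposition \ref{sequence}, $\unil_3(\Gamma)$ maps onto $\unil_3(D_\infty)$, which has an element of order $4$ \cite{CD}. Theorem \ref{type} now gives $\unil_3(\Gamma)$.

By Theorem \ref{arf}, $\psi$ is injective if $H\otimes H\to Y\otimes Y$ is. By Morita invariance we may compute with $T$. The map is then a direct sum of maps $H_\rho\otimes H_{\rho'}\to Y_\rho\otimes Y_{\rho'}$, for pairs of distinct reflections $\rho,\rho'$. Fix a pair, and replace $\Gamma$ by the subgroup it generates. Let $\Gamma_0$ be the subgroup of index two generated by $\rho\rho'$, and call the other elements \emph{odd}.

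Let $V$ be a representation of $\Gamma_0$ over $\bar\Q_2$ with finite image. Call it \emph{Real} if it extends to an action of $\Gamma$ on $V\oplus V^*$ which preserves the hyperbolic symmetric form, and in which odd elements exchange the summands. Let $\fm$ be the maximal ideal of the integers of $\bar\Q_2$.

\emph{Step 1: For Real $V$, the rule $a\otimes b\mapsto\tr_V(\tilde a\tilde b)\bmod\fm$ is well defined on the degree zero part of $Y_\rho\otimes Y_{\rho'}$.} Here $\tilde a\in\Q_2[\rho]$ and $\tilde b\in\Q_2[\rho']$ are lifts. Elements with $v\ge0$ have integral eigenvalues, and those with $v>0$ have eigenvalues in $\fm$. So we need only show that the trace lies in $\fm$ when one factor, say $\tilde a$, is skew. In that case
\[
2\tr_V(\tilde a\tilde b)=\tr_V\bigl(\tilde a(\tilde b-\tau\tilde b)\bigr).
\]
The product on the right has $v>0$, and both factors are alternating maps between $V$ and $V^*$. For alternating matrices $x,y$, the polynomial $\det(1-\lambda xy)$ is the square of a Pfaffian. So the nonzero eigenvalues come in equal pairs, and the right side lies in $2\fm$.

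\emph{Step 2: Modular traces detect $H_\rho\otimes H_{\rho'}$.} Let $\sum a_i\otimes b_i\ne0$, and put $\Xi=\sum a_ib_i$. Over $\bar\F_2$, the space $H_\rho\otimes H_{\rho'}$ has one line for each simple $F$--module $\varphi$ occurring in both factors. Such a $\varphi$ extends to a $\Gamma_0$--module $S$ with finite image, since $\Gamma_0/F\cong\Z$. On it, $a$ and $b$ are symmetric matrices, and $\tr_S(ab)$ is a fixed nonzero multiple of $\sum a_{jj}b_{jj}$. This is the coordinate on the line of $\varphi$. So $\tr_S\Xi\ne0$ for some $S$.

For any simple $\Gamma_0$--module $S$, let $S^\dagger$ be its dual conjugated by an odd element. Since the $a_i$ and $b_i$ are symmetric, $\tr_{S^\dagger}\Xi=\tr_S\Xi$. For our $S$, both modules extend $\varphi$, and this trace is nonzero. Hence $S^\dagger\cong S$.

\emph{Step 3: Real representations suffice.} Pass to a finite quotient of $\Gamma$ through which $S$ and the parity factor. Identify $\bar\F_2\otimes G_0(\bar\F_2\Gamma_0)$ with the $\bar\F_2$--valued functions on the classes of elements of odd order. The trace of $\Xi$ is a linear functional on this space. It kills every $f+f^\dagger$, but not every $\dagger$--invariant function. So it is nonzero on the characteristic function of the class of some $x$ which is inverted by an odd element.

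Consider the group of even elements centralizing $x$ and odd elements inverting it. Let $P$ be a Sylow $2$--subgroup of it, and let $P_0=P\cap\Gamma_0$. The characters of $\langle x\rangle\times P_0$ which are trivial on $P_0$ are Real for $\langle x\rangle P$. So they induce Real representations of $\Gamma_0$. Some $\bar\F_2$--combination of these characters is the characteristic function of $x$. It induces to the characteristic function of the class of $x$, because $\langle x\rangle\times P_0$ has odd index in the centralizer of $x$ in $\Gamma_0$.

So some Real $V$ has $\tr_V\Xi\not\equiv0$ modulo $\fm$. By Step 1, $\sum a_i\otimes b_i$ is nonzero in $Y_\rho\otimes Y_{\rho'}$. Thus $\psi$ is injective and $\unil_0(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By \cite[Theorem A]{CR}, $\unil_n(\Z[F])=NL_n(\Lambda)$ with $\Lambda=\Z[F]$ and $\alpha=1$. All $n_X$ equal $1$. So both Arf groups lie in odd weights, and $t\mapsto t^m$ carries weight $1$ isomorphically to weight $m$. We compute $\psi_1$ over $K_0$. Its source has the coordinates $\tr_\varphi(ab)$, one for each self-dual $\varphi$.

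For orthogonal or unitary $\chi$, the $\eta$--hermitian form identifies $\End(V)$ with $V\otimes V$, and $\tau$ with the switch. Shift the filtration of $V$ so that it is self-dual. By Proposition \ref{table}, the constituents $X$ of $Y_0$ have degree zero parts $X_0=\gr_0V$ or $X_0=\gr_{-1/2}V$. Both occur if $\chi$ is orthogonal. If $\chi$ is unitary, only the first occurs for $s_\chi$ even, and only the second for $s_\chi$ odd. For $a,b$ of degree zero, the coordinate of $a\otimes b$ on the line of $X$ is the trace of $ab$ on $X_0$. Dual pairs of composition factors cancel. So the matrix of $\psi_1$ consists of the multiplicities of the $\varphi$ in the $X_0$, modulo $2$.

Passing to a sublattice changes $\cL^\#/\cL$ by a module plus its dual. So $d'_{\chi\varphi}$ is independent of $\cL$ modulo $2$. Take $\cL=\{x:v(x)\ge0\}$. Since $\gr_\gamma V$ is dual to $\gr_{-1-\gamma}V$, the multiplicities in $\gr_{-1/2}V$ and $\gr_0V$ are $d'_\chi$ and $d_\chi+d'_\chi$ modulo $2$. Thus $\psi_1$ is $D$ after a change of basis, which proves (1).

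Every critical component is integral, with $z=t$. The line $\Delta$ is the kernel of the sum of the two coordinates. In the new basis it is spanned by the vector of the row $d'_\chi$. So (3) follows from Proposition \ref{double}.

For (2), put $e_\chi=[K_\chi:K_0]$. In odd weight $\wedge^2Y$ is one copy of $Y_0\otimes Y_0$. For orthogonal $\chi$ this has dimension $2$ in each integer degree, and $0\le\delta<2e_\chi$. For unitary $\chi$ it has dimension $1$ in each even degree, and $0\le\delta<2s_\chi$. In positive even weight we have two copies of $\wedge^2Y_0$. This has dimension $1$ in each odd degree for orthogonal $\chi$, and vanishes otherwise. Finally, the sum of the $e_\chi$ over the orthogonal $\chi$ is $n_\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Here $\eta=-1$. For a $2$--group, $D$ has one column. It is zero, because $\unil_2(\Z)\ne0$ is a retract of $\unil_2(\Z[F])$. The nonreal characters are unitary. Those of indicator $-1$ are orthogonal in our sense, and their fields are real subfields of $2$--power cyclotomic fields, so $\sqrt{-1}\notin K_\chi\Q_2^{\nr}$. Now apply Theorems \ref{product} and \ref{type}. For $S_n$, the matrix $D$ has no rows, and all simple modules are self-dual.
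\end{proof}

\appendix
\section{On orders and norms}

\begin{lemma}\label{order}
There is a hereditary order $M\supset\hat\Lambda$, stable under $\alpha$ and the involution, whose radical contains $\operatorname{rad}\hat\Lambda$.
\end{lemma}

\begin{proof}
Choose $M$ maximal among the stable orders containing $\hat\Lambda$ whose radical $J$ contains $\operatorname{rad}\hat\Lambda$. The order $\{x:xJ+Jx\subset J\}$ has the same properties, so it equals $M$. By \cite[Section 39]{Re}, $M$ is hereditary if $\{x:xJ\subset J\}=M$. If this fails, there is $x\notin M$ with $xJ\subset J$ and $Jx\subset M$. Then $Jx$ is a left ideal with $(Jx)^n\subset J^nx$, so $Jx\subset J$. Hence $x\in M$, a contradiction.
\end{proof}

Lifting idempotents shows that every graded decomposition of $\gr V$ lifts to a normed module $V$. It also shows that $V$ is a finite sum of modules $\cA\otimes P_\gamma$, where $P_\gamma$ is a projective $M\langle t\rangle$--module placed in filtration $\gamma$.

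\begin{lemma}\label{norms}
Let $(V,h)$ be a nonsingular $\eta$--hermitian form over $\cA$.
\begin{enumerate}
\item It has a self-dual norm.
\item If it has one of depth $\le\eps$, for a real $\eps\ge0$, then it has one of depth $\le\eps_0=\lfloor2\eps\rfloor/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be maximal among the finitely generated $M\langle t\rangle$--submodules which span $V$ and lie in their duals $P^\#$. Then $P=P^{\#\#}$. Let $j\ge0$ be least with $J^jP^\#\subset P$. If $j\ge2$, then $P+J^{j-1}P^\#$ contradicts maximality. So $JP^\#\subset P\subset P^\#$.

Filter $V$ by putting $J^iP$ in filtration $i$ and $J^iP^\#$ in filtration $i-\frac12$. This filtration equals its dual. Since $P$ and $P^\#$ are dual modules, $P/JP$ and $P^\#/JP^\#$ embed in free $(M/J)[t]$--modules. So they and their submodules $JP^\#/JP$ and $P/JP^\#$ are projective. Hence $\gr V$ is projective.

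(2) Let $r\colon\R\to\R$ be odd and nondecreasing, with $r(\gamma+1)=r(\gamma)+1$. Then $r\circ v$ is the norm which places $P_\gamma$ in filtration $r(\gamma)$. It is self-dual because $r$ is odd. If $\eps_0\in\Z$, let $r$ round to the nearest point of $\frac12\Z$ and fix the odd multiples of $\frac14$. Otherwise let $r$ fix $\frac12\Z$ and send each complementary interval to its midpoint. In both cases $r((n+\eps)/2)\le(n+\eps_0)/2$ for all $n\in\Z$. Take $n=v(\mu(x))$. Then $v(x)\le(n+\eps)/2$, so $n\ge2r(v(x))-\eps_0$.
\end{proof}

\end{document}
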